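\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\DeclareMathOperator{\dive}{div}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Viscous Gaseous Stars]{A Short Proof of Global Existence for Viscous Gaseous Stars in a Physical Vacuum}
\author{Claude}
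\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Zhang, and Zhu proved that the physical vacuum free boundary problem for the three-dimensional Navier--Stokes--Poisson equations with degenerate viscosities has a unique global classical solution for spherically symmetric data of any size. We give a much shorter proof of their theorem, with the same hypotheses and conclusions, starting from the same local existence result. A single velocity moment bounds the derivatives of the flow map from above and from below at once. Two energy estimates for the acceleration and an ordinary differential equation along particle paths then suffice to continue the solution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
A viscous polytropic star with density $\rho$ and velocity $\boldsymbol u$, which fills a region $\Omega(t)\subset\mathbb R^3$ surrounded by vacuum, obeys the following vacuum free boundary problem (\textbf{VFBP}) for the compressible Navier--Stokes--Poisson equations (\textbf{CNSP}):
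\begin{equation}\label{vfbp}
\begin{cases}
\rho_t+\dive(\rho\boldsymbol u)=0,\qquad \rho>0&\text{in }\Omega(t),\\
(\rho\boldsymbol u)_t+\dive(\rho\boldsymbol u\otimes\boldsymbol u)+A\nabla\rho^\gamma+\rho\nabla\Psi=\dive\mathbb T&\text{in }\Omega(t),\\
\rho=0,\qquad \mathcal V(\partial\Omega(t))=\boldsymbol u\cdot\boldsymbol n&\text{on }\partial\Omega(t),\\
(\rho,\boldsymbol u)|_{t=0}=(\rho_0,\boldsymbol u_0)&\text{in }\Omega(0)=\{|\boldsymbol x|<1\}.
\end{cases}
\end{equation}
Here $\Psi=-G|\boldsymbol x|^{-1}*\rho$, $\boldsymbol n$ is the outer normal, $\mathcal V$ is the normal speed of the boundary, and
\[
\mathbb T=a_1\rho^\delta\big(\nabla\boldsymbol u+(\nabla\boldsymbol u)^\top+2(\delta-1)\dive\boldsymbol u\,\mathbb I_3\big).
\]
The constants $A$, $G$, $a_1$ are positive. The vacuum is called physical when $\rho^{\gamma-1}$ is comparable to the distance to $\partial\Omega(t)$, as it is for the Lane--Emden stars.

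\subsection{Background of the problem}
For inviscid gases, the local theory in a physical vacuum is due to Coutand--Shkoller \cite{CS} and Jang--Masmoudi \cite{JM}. For viscous stars with spherical symmetry, Jang \cite{Jang} constructed local strong solutions with constant viscosities, and Luo--Xin--Zeng \cite{LXZ} obtained global ones near the Lane--Emden stars with degenerate viscosities. Large data were treated by Chen--Zhang--Zhu \cite{CZZ} when $\delta=1$ and $G=0$. Wang--Zhang--Zhu then constructed classical solutions of \eqref{vfbp} with $\delta<1$, locally in time in \cite{WZZloc} and globally in \cite{WZZ}. To our knowledge, \cite{WZZ} contains the only proof of the global result so far.

There is a parallel radial theory without a free boundary. It combines the entropy of Bresch--Desjardins (BD) \cite{BD} with higher moments of the velocity and of an effective velocity; see Huang--Meng--Zhang \cite{HMZ}, Lei \cite{Lei}, Chen--Zhang--Zhu \cite{CZZ2}, Huang--Meng \cite{HM}, and, with gravity, Fan--Huang--Lei \cite{FHL} and Cao--Li--Zhu \cite{CLZ}. These results do not cover \eqref{vfbp}, where the effective velocity is infinite on the boundary.

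\subsection{Lagrangian reformulation of \textbf{VFBP} in spherical coordinates}
For a spherically symmetric flow, let $\eta(t,r)$, $U(t,r)$, and $\varrho(t,r)$ be the radius, radial velocity, and density of the shell that starts at radius $r\in\bar I=[0,1]$. Put
\[
D_\eta=\frac1{\eta_r}\partial_r,\qquad m(r)=\int_0^r\hat r^2\rho_0\dd\hat r,\qquad
\varrho=\frac{r^2\rho_0}{\eta^2\eta_r},\qquad P=A\varrho^\gamma,\qquad g=\frac{4\pi Gm}{\eta^2}.
\]
Then \eqref{vfbp} becomes
\begin{equation}\label{ibvp}
\begin{cases}
\displaystyle\varrho(U_t+g)+D_\eta P=2a_1\delta D_\eta\Big(\varrho^\delta\big(D_\eta U+\frac{2U}\eta\big)\Big)-4a_1\frac U\eta D_\eta\varrho^\delta,\\[6pt]
\eta_t=U,\qquad (U,\eta)(0,r)=(u_0(r),r).
\end{cases}
\end{equation}
Derivatives of radial fields are measured by
\begin{gather*}
\sD_\eta f=\big(D_\eta f,\tfrac f\eta\big),\qquad \sD_\eta^2f=D_\eta(\sD_\eta f),\\
\sD_\eta^3f=\Big(D_\eta^3f,\tfrac1\eta D_\eta^2f,D_\eta^2\big(\tfrac f\eta\big),\tfrac1\eta D_\eta\big(\tfrac f\eta\big)\Big),\qquad \sD_\eta^4f=D_\eta(\sD_\eta^3f),
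\end{gather*}
with $\sD^0_\eta f=f$. We write $\sD_r^k$ when $\eta=r$. With $\beta=\gamma-1$ and $\theta=\rho_0^\beta$, the assumption on the initial density is that, for some $\mathcal K_2>\mathcal K_1>0$,
\begin{equation}\label{rho0}
r\big(\theta,\theta_r,\sD_r\theta_r,\sD_r^2\theta_r\big)\in L^2(0,1),\qquad \mathcal K_1(1-r)\le\theta\le\mathcal K_2(1-r).
\end{equation}
The first condition says that $\theta\in H^3(\Omega(0))$.

\subsection{Main results}
We use the solution class and the functionals of \cite{WZZ}.

\begin{Definition}
A pair $(U,\eta)$ is a classical solution on $[0,T]$ if it attains its initial data, solves the equations in \eqref{ibvp} at every point of $(0,T]\times\bar I$, has $\eta_r$ and $\eta/r$ bounded below by a positive constant, and satisfies
\begin{align*}
&U,\ \sD_rU\in C([0,T];C(\bar I)),&&U_t,\ \sD_r^2U\in C((0,T];C(\bar I)),\\
&\eta,\ \sD_r\eta\in C^1([0,T];C(\bar I)),&&\sD_r^2\eta\in C^1((0,T];C(\bar I)).
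\end{align*}
To give the equation a meaning at $r=1$, the term $\big(D_\eta U-\frac{2(1-\delta)}\delta\frac U\eta\big)D_\eta\varrho^\delta$ must extend continuously to $(0,T]\times[\frac12,1]$.
\end{Definition}

Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[\frac58,1]$, and a number
\[
0<\varepsilon_0<\min\Big\{\frac{3\gamma-4}{2(\gamma-1)},\frac{1-\delta}{\gamma-1},\frac1{100}\Big\}.
\]
With $|f|_{\rm in}=\|\zeta rf\|_{L^2(0,1)}$ and $|f|_{\rm ex}=\|f\|_{L^2(\frac12,1)}$, the energy and the dissipation are
\begin{align*}
\cE(t,U)&=\big|(U,U_t,\sD_\eta U,\sD_\eta U_t,\sD_\eta^2U,\sD_\eta^3U)\big|_{\rm in}^2+\big|\rho_0^{\frac12}(U,U_t)\big|_{\rm ex}^2\\
&\quad+\big|\rho_0^{\frac\delta2}(D_\eta U,D_\eta U_t)\big|_{\rm ex}^2+\big|\theta^{\frac32-\varepsilon_0}(D_\eta^2U,D_\eta^3U)\big|_{\rm ex}^2,\\
\cD(t,U)&=\big|(U_{tt},\sD_\eta^2U_t,\sD_\eta^4U)\big|_{\rm in}^2+\big|\rho_0^{\frac12}U_{tt}\big|_{\rm ex}^2+\big|\theta^{\frac32-\varepsilon_0}(D_\eta^2U_t,D_\eta^4U)\big|_{\rm ex}^2.
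\end{align*}
At $t=0$, $U_t$ is computed from the equation.

\begin{Theorem}[Wang--Zhang--Zhu {\cite[Theorem 1.1]{WZZ}}]\label{main}
Assume that $A,a_1,G>0$,
\begin{equation}\label{range}
\tfrac{13}{18}<\delta<1,\qquad\tfrac43<\gamma<6\delta-3,
\end{equation}
that \eqref{rho0} holds, and that $\cE(0,U)<\infty$. Then \eqref{ibvp} has exactly one classical solution on $[0,T]$ for every $T>0$. It satisfies
\begin{gather}
\sup_{t\in[0,T]}\big(\cE(t,U)+t\cD(t,U)\big)+\int_0^T\cD(t,U)\dd t\le C(T),\label{concl1}\\
C(T)^{-1}\le\eta_r,\ \frac\eta r\le C(T)\qquad\text{on }[0,T]\times\bar I,\label{concl2}\\
\Big(D_\eta U-\frac{2(1-\delta)}\delta\frac U\eta\Big)\Big|_{r=1}=0\qquad\text{for }0<t\le T,\label{bc}
\end{gather}
where $C(T)$ is determined by $(a_1,A,\delta,\gamma,G,\varepsilon_0,\rho_0,u_0,\mathcal K_1,\mathcal K_2,T)$.
\end{Theorem}

\begin{Remark}
Our contribution is the proof. Apart from textbook facts on Sobolev spaces, its only external input is the local existence theorem of \cite{WZZloc}, from which \cite{WZZ} also starts. No estimate of \cite{WZZ} is quoted. The a priori estimates below take eleven short lemmas, in place of the forty-four in \cite[\S\S3--5]{WZZ}.
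\end{Remark}

The plan is as follows. In \S\ref{sec2} we fix notations and explain the method. The flow map is bounded in \S\ref{sec3}, the higher norms are bounded in \S\ref{sec4}, and Theorem \ref{main} is deduced in \S\ref{sec5}. Appendix \ref{app} proves three elementary facts.

\section{Notations and Main Strategies}\label{sec2}
\subsection{Notations}
Replacing $(U,\eta)(t)$ by $(\varkappa^{-1}U,\eta)(t/\varkappa)$ with $\varkappa=2a_1\delta$ changes only the constants $A,G,a_1$. We may therefore assume that $2a_1\delta=1$. Set
\begin{gather*}
\alpha=\frac{2(1-\delta)}\delta\in\big(0,\tfrac45\big),\qquad\kappa=\frac{1-\delta}\beta\in(\varepsilon_0,1),\qquad\lambda=\frac\eta r,\qquad J=\lambda^2\eta_r=\frac{\rho_0}\varrho,\\
w=\frac U\eta,\qquad\Theta=D_\eta U+2w,\qquad L=D_\eta U-\alpha w=\Theta-\frac2\delta w.
\end{gather*}
Then $\varrho_t=-\varrho\Theta$, and the momentum equation has the three equivalent forms
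\begin{align}
\varrho(U_t+g)+D_\eta P&=D_\eta(\varrho^\delta\Theta)-\tfrac2\delta wD_\eta\varrho^\delta\label{M1}\\
&=D_\eta(\varrho^\delta L)+\tfrac2\delta\varrho^\delta D_\eta w\label{M2}\\
&=\varrho^\delta D_\eta\Theta+LD_\eta\varrho^\delta.\label{M3}
\end{align}
We integrate against the measures
\[
\mathrm dx=\eta_r\dd r,\qquad\mathrm dm=r^2\rho_0\dd r=\varrho\eta^2\dd x,\qquad\mathrm d\nu=r^2\rho_0^\delta\dd r.
\]
The limits of such integrals refer to $r$, and are $0$ and $1$ when omitted. We write $\|f\|_l$ for the norm in $L^l(\mathrm dm)$, and $\cH$ for the Hilbert space with norm
\[
[f]=\Big(\int|\sD_rf|^2\dd\nu\Big)^{\frac12}.
\]
The notation $f_1\sim f_2$ means $C^{-1}f_2\le f_1\le Cf_2$. By \eqref{rho0},
\begin{equation}\label{theta}
\theta\in C^1(\bar I),\quad\theta_r(1)<0,\quad|\theta_{rr}|\le Cr^{-\frac12},\quad\int_r^1\rho_0^\sigma\dd\hat r\le C_\sigma\rho_0(r)^{\sigma+\beta}\ \ (\sigma>-\beta).
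\end{equation}

\subsection{Main strategies}
\subsubsection{Bounds of $(\eta_r,\frac\eta r)$}
Several ingredients of \S\ref{sec3} come from \cite{CZZ,WZZ}: the localization of the BD entropy, the control of gravity by its dissipation, the multiplier $|U|^{p-2}U$, and the integration of the momentum equation from the boundary. We shorten the argument in two ways.

First, we cut the pressure at a fixed density level and do not integrate its upper part by parts. The pressure then enters the moment estimate through one coefficient $K$, which the dissipation absorbs pointwise. The same absorption is applied to the equation of the effective velocity in \cite[Lemmas 2.3--2.4]{HM}. No iteration and no case distinction in $\gamma$ is needed.

Second, a moment of order $\frac1{1-\delta}$ controls the variation of $\log\varrho$ in the interior, and also the error terms at the vacuum. It thus gives the upper and lower bounds together, without any prior $L^\infty$-estimate of the velocities. In a fixed ball, two-sided density bounds were derived from velocity moments in \cite{HMZ,FHL}.

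\subsubsection{Higher norms}
In \S\ref{sec4} we bound the velocity gradient by the $L^4$-norm of the acceleration. This norm is subcritical at the center, and it is subcritical at the vacuum because $\gamma>\frac43$, so the two regions are treated together. Moreover, we estimate only the norms that determine the lifespan in the local theorem. They include four derivatives of $\eta$, which we obtain from the ordinary differential equation for the effective velocity rather than from $\eta_t=U$. Consequently, no estimate of $\sD_\eta^4U$ or $\sD_\eta^2U_t$, and no time-weighted estimate, has to be derived.

\section{Global Uniform Lower and Upper Bounds of \texorpdfstring{$(\eta_r,\frac\eta r)$}{the Flow Map}}\label{sec3}
Call a classical solution on $[0,T]$ \emph{regular} if it satisfies \eqref{bc}, $\cE+t\cD\in L^\infty(0,T)$, and $\cD\in L^1(0,T)$. Let
\[
\cF(\eta)=\sum_{k=0}^4|\sD_r^k\eta|_{\rm in}^2+\big|(\rho_0^{\frac12}\eta,\rho_0^{\frac\delta2}\eta_r)\big|_{\rm ex}^2+\sum_{k=2}^4\big|\theta^{\frac32-\varepsilon_0}\partial_r^k\eta\big|_{\rm ex}^2.
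\]
The next statement is \cite[Theorem 1.2]{WZZloc}, together with the uniformity of the lifespan recorded after it. It is quoted in this form in \cite[Theorem 3.1]{WZZ}.

\begin{Theorem}\label{local}
Assume \eqref{rho0} and \eqref{range}, and let $M>1$. There is $T_*>0$, depending only on $M$, $\rho_0$, and the fixed parameters, with the following property. If the initial data $(u_0,\eta_0)$ satisfy
\[
M^{-1}\le(\eta_0)_r,\ \frac{\eta_0}r\le M,\qquad\cE(0,U)+\cF(\eta_0)\le M,
\]
then \eqref{ibvp}, with $\eta(0,r)=\eta_0(r)$ and the same reference density $\rho_0$, has a regular solution on $[0,T_*]$.
\end{Theorem}

In \S\S\ref{sec3}--\ref{sec4}, we fix $\overline T<\infty$ and a solution of \eqref{ibvp} that is regular on $[0,T]$ for every $T<\overline T$. Positive constants $c,C$ may depend on the data and on $\overline T$, but not on $(t,r)\in[0,\overline T)\times\bar I$.

Multiply \eqref{M1} by $\eta^2\psi$, where $\psi\in\cH$, and integrate against $\mathrm dx$. The boundary term is $\eta^2(\varrho^\delta L-P)\psi=O(r^{3/2}\rho_0^{\delta-1/3})$ by Lemma \ref{A1}, so it vanishes at both ends. Hence every classical solution satisfies, for $t>0$,
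\begin{equation}\label{weak}
\int U_t\psi\dd m+\fa(U,\psi)+\fb(\psi)=0,
\end{equation}
where
\[
\fa(f,\psi)=\int\varrho^{\delta-1}\,\sD_\eta f\cdot\begin{pmatrix}1&-\alpha\\-\alpha&2-\alpha\end{pmatrix}\sD_\eta\psi\dd m,\qquad
\fb(\psi)=\int g\psi\dd m-\int P(\eta^2\psi)_r\dd r.
\]
The matrix is positive definite since $0<\alpha<1$. In terms of $\sD_r\eta=(\eta_r,\lambda)$,
\begin{equation}\label{AB}
\fa(f,\psi)=\int\mathbf A(\sD_r\eta)\sD_rf\cdot\sD_r\psi\dd\nu,\qquad\fb(\psi)=\int\mathbf B(r,\sD_r\eta)\cdot\sD_r\psi\dd\nu.
\end{equation}
Here $\mathbf A$ is smooth, symmetric, and positive definite on $(0,\infty)^2$. The entries of $\mathbf B$ are linear combinations of products of powers of $\eta_r$ and $\lambda$, with the bounded coefficients $\rho_0^{\gamma-\delta}$ and $\rho_0^{1-\delta}m/r$.

\begin{Proposition}
Let $V=U+\varrho^{\delta-2}D_\eta\varrho$ be the effective velocity, and $K=A\gamma\varrho^{\gamma-\delta}$. Then, for $0<r<1$,
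\begin{gather}
\delta(V-U)\dd m=\eta^2(\varrho^\delta)_r\dd r,\qquad K(V-U)\dd m=\eta^2P_r\dd r,\label{Vid}\\
V_t+K(V-U)+g=0,\qquad V|_{t=0}=v_0:=u_0+\beta^{-1}\rho_0^{\delta-\gamma}\theta_r.\label{Veq}
\end{gather}
With $E=\exp(-\int_0^tK\dd s)$, it follows that
\begin{equation}\label{Vsol}
V=Ev_0+E\int_0^tE^{-1}(KU-g)\dd s.
\end{equation}
\end{Proposition}
\begin{proof}
The identities \eqref{Vid} restate the definition. Differentiating the first one in $t$ gives $\varrho(V-U)_t=\frac2\delta wD_\eta\varrho^\delta-D_\eta(\varrho^\delta\Theta)$, and \eqref{M1} yields the equation for $V$. Next, $\log J=\int_0^t\Theta\dd s$, and $\cE\in L^\infty(0,T)$ bounds $\Theta_r$ locally in $0<r<1$. Thus $V$ is continuous up to $t=0$.
\end{proof}

By \eqref{Vsol}, $\rho_0^{\gamma-\delta}V$ is bounded on $[0,T]\times(0,1)$ for each $T<\overline T$. This justifies the integrations in the rest of this section.

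\subsection{Some basic estimates}
\begin{Lemma}\label{energy}
We have $\|U\|_2\le C$. Moreover, $\eta\ge c$ and $g\le C$ for $r\ge\frac12$.
\end{Lemma}
\begin{proof}
Let $\mathcal I=\int\varrho^\beta\dd m=\int\varrho^\gamma\eta^2\dd x$. Since $(\eta^2U)_r\dd r=(1/\varrho)_t\dd m$, the choice $\psi=U$ in \eqref{weak} gives
\[
\ddt\Big(\frac12\|U\|_2^2+\frac A\beta\mathcal I-4\pi G\int\frac m\eta\dd m\Big)\le0.
\]
H\"older's inequality gives $m\le\mathcal I^{1/\gamma}\eta^{3\beta/\gamma}$, that is, $\eta^{-1}\le\mathcal I^{\frac1{3\beta}}m^{-\frac\gamma{3\beta}}$. As $\frac\gamma{3\beta}<2$, the gravitational term is at most $C\mathcal I^{\frac1{3\beta}}$. As $3\beta>1$, we get $\|U\|_2^2+\mathcal I\le C$. The bound on $\eta^{-1}$ gives the other claims.
\end{proof}

\begin{Lemma}\label{outer}
There is a constant $\bar\varrho>0$ such that $\varrho\le\bar\varrho$ for $r\ge\frac12$.
\end{Lemma}
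\begin{proof}
Integrating \eqref{Vid} by parts, we find
\begin{equation}\label{tail}
\delta\int_r^1(U-V)\dd m=\eta^2\varrho^\delta+2\int_r^1\eta\varrho^\delta\dd x,
\end{equation}
and in the same way $\int_r^1K(U-V)\dd m\ge0$. Hence \eqref{Veq} and Lemma \ref{energy} give, for $r\ge\frac12$,
\[
c\varrho^\delta\le\int_r^1(U-V)\dd m\le\int_r^1(U-v_0)\dd m+\int_0^t\!\!\int_r^1g\dd m\dd s\le C.\qedhere
\]
\end{proof}

Let $P_+=A(\varrho^\gamma-\bar\varrho^\gamma)_+$. This function vanishes for $r\ge\frac12$, and \eqref{Vid} gives
\begin{equation}\label{Pplus}
\int P_+(\eta^2\psi)_r\dd r=-\int_{\{\varrho>\bar\varrho\}}K(V-U)\psi\dd m.
\end{equation}

\subsection{Flow-map-weighted estimates for the density}
\begin{Lemma}\label{BD}
We have $\int_0^{\overline T}\|g\|_\infty\dd t\le C$ and, for every $\varepsilon>0$,
\begin{equation}\label{Kbound}
K\le\varepsilon\varrho^{\delta-1}\eta^{-2}+C_\varepsilon.
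\end{equation}
\end{Lemma}
\begin{proof}
\textbf{1.} Put $\varsigma=\gamma+\delta-1$ and
\[
\Gamma=\int_0^{\frac12}K(V-U)^2\dd m=A\gamma\int_0^{\frac12}\varrho^{\varsigma-2}|D_\eta\varrho|^2\eta^2\dd x.
\]
The Sobolev inequality in $\mathbb R^3$, applied to $(\varrho^{\varsigma/2}-\bar\varrho^{\varsigma/2})_+$, gives $\int\varrho^{3\varsigma-1}\dd m\le C(1+\Gamma)^3$. H\"older's inequality in $m=\int_0^r\varrho\eta^2\dd x$ gives $g\le C(\int\varrho^2\dd m)^{1/3}$. Since $2<3\delta<3\varsigma-1$,
\begin{equation}\label{grav}
\|g\|_\infty+\int\varrho^\delta\dd m\le C+C\Big(\int\varrho^{3\delta}\dd m\Big)^{\frac13}\le C(1+\Gamma)^{\frac{3\delta}{3\varsigma-1}}\le\varepsilon\Gamma+C_\varepsilon.
\end{equation}

\textbf{2.} By \eqref{Veq},
\[
\frac12\ddt\int_0^{\frac12}V^2\dd m+\Gamma=-\int_0^{\frac12}K(V-U)U\dd m-\int_0^{\frac12}gV\dd m.
\]
In the first term on the right, the set $\{\varrho\le\bar\varrho\}$ contributes at most $\frac14\Gamma+C\|U\|_2^2$. By \eqref{Pplus}, the set $\{\varrho>\bar\varrho\}$ contributes $-\ddt\int\Pi(\varrho)\dd m$, where $\Pi(\varrho)=\int_0^\varrho P_+(z)z^{-2}\dd z\ge0$. By \eqref{Vid}, the second term is
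\[
-\int_0^{\frac12}gU\dd m-\frac{4\pi G}\delta\int_0^{\frac12}m(\varrho^\delta)_r\dd r\le C\|g\|_\infty+C\int\varrho^\delta\dd m\le\frac14\Gamma+C.
\]
Therefore $\int_0^{1/2}V^2\dd m+\int_0^t\Gamma\dd s\le C$, and \eqref{grav} proves the first claim.

\textbf{3.} The function $f=(\varrho^{\delta-\frac12}-\bar\varrho^{\delta-\frac12})_+$ vanishes for $r\ge\frac12$. By the Cauchy--Schwarz inequality,
\[
\eta f^2\le\int|D_\eta f|^2\eta^2\dd x\le C\int_0^{\frac12}(V-U)^2\dd m\le C.
\]
Where $\varrho\ge2\bar\varrho$, we thus have $\eta\varrho^{2\delta-1}\le C$, and hence $\eta^2\varrho^{1-\delta}K\le C\varrho^{\gamma+3-6\delta}$. The last exponent is negative by \eqref{range}. This proves \eqref{Kbound} for large $\varrho$, and elsewhere $K\le C_\varepsilon$.
\end{proof}

\subsection{\texorpdfstring{$L^p$}{Lp}-estimates for \texorpdfstring{$(U,V)$}{(U,V)}}
We need only the exponent
\[
p=\frac4\alpha=\frac{2\delta}{1-\delta}>\max\Big\{5,\frac1{1-\delta}\Big\}.
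\]

\begin{Lemma}\label{moment}
We have $X:=\|U\|_p^p+\int_0^{1/2}|V|^p\dd m\le C$.
\end{Lemma}
\begin{proof}
Take $\psi=|U|^{p-2}U$ in \eqref{weak}. Since $\alpha p=4$,
\[
\fa(U,\psi)=\int\varrho^{\delta-1}|U|^{p-2}\big((2D_\eta U-w)^2+(p-5)|D_\eta U|^2+(1-\alpha)w^2\big)\dd m.
\]
Because $0\le(P-P_+)/\varrho\le C\varrho^{\frac{\delta-1}2}$, the lower part of the pressure satisfies
\[
\int(P-P_+)(\eta^2\psi)_r\dd r\le C\int\varrho^{\frac{\delta-1}2}|U|^{p-2}|\sD_\eta U|\dd m\le\frac12\fa(U,\psi)+C(1+X).
\]
For the upper part we use \eqref{Pplus}. Now multiply \eqref{Veq} by $|V|^{p-2}V$, integrate over $(0,\frac12)$, and add:
\begin{align*}
\frac1pX'+\frac12\fa(U,\psi)&\le C(1+\|g\|_\infty)(1+X)\\
&\quad+\int_0^{\frac12}K\big(|V-U||U|^{p-1}+|U||V|^{p-1}-|V|^p\big)\dd m.
\end{align*}
By Young's inequality, the last integral is at most $C\int K|U|^p\dd m$. By \eqref{Kbound}, this is at most $\frac12\fa(U,\psi)+CX$. Gr\"onwall's inequality and Lemma \ref{BD} finish the proof.
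\end{proof}

Set $h=1+|U|+\int_0^t|U|\dd s$, so that $\|h\|_p\le C$. Along any particle path on which $K+g\le C$, formula \eqref{Vsol} gives
\begin{equation}\label{Vh}
E\sim1,\qquad|V-U-E(v_0-u_0)|\le Ch.
\end{equation}
By Lemmas \ref{energy}--\ref{outer}, this applies for $r\ge\frac12$.

\subsection{Lower and upper bounds of \texorpdfstring{$(\eta_r,\frac\eta r)$}{the flow map}}
\begin{Lemma}\label{flow}
We have $\eta_r\sim1$, $\eta\sim r$, and $\varrho\sim\rho_0$.
\end{Lemma}
\begin{proof}
\textbf{1. Near the vacuum.} For $r\ge\frac12$, let $\mu=\int_r^1\mathrm dm\le C\rho_0^\gamma$. H\"older's inequality gives
\[
\int_r^1h\dd m\le\mu^\delta\|h\|_{\frac1{1-\delta}}\le C\mu^\delta,\qquad
\int_r^1\eta\varrho^\delta\dd x\le\mu^\delta\Big(\int_r^1\eta^{-\frac{2\delta-1}{1-\delta}}\dd x\Big)^{1-\delta}\le C\mu^\delta,
\]
where we used $\eta\ge c$ and $\frac{2\delta-1}{1-\delta}>1$. Insert \eqref{Vh} into \eqref{tail} and use \eqref{Vid} at $t=0$:
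\[
\Big|\eta^2\varrho^\delta+\int_r^1E\hat r^2(\rho_0^\delta)_r\dd\hat r\Big|\le C\rho_0^{\gamma\delta}.
\]
Now $\rho_0$ decreases near $r=1$, $E\sim1$, and $\gamma>1$. So there is $b\in(\frac12,1)$, independent of $t$, such that $\eta^2\varrho^\delta\sim\rho_0^\delta$ on $[b,1)$. Equivalently, $\eta_r\sim\eta^\alpha$ there. Since $\eta$ increases in $r$,
\[
\eta(t,b)\int_b^1\mathrm dm\le\|\eta\|_1\le C+\int_0^t\|U\|_1\dd s\le C.
\]
Integrating $(\eta^{1-\alpha})_r\le C$ over $(b,1)$ gives $\eta\le C$ on $\bar I$. Hence $\eta\sim1$ and $\varrho\sim\rho_0$ on $[b,1)$.

\textbf{2. In the interior.} We have $D_\eta\log\varrho=\varrho^{1-\delta}(V-U)$. By H\"older's inequality, Lemma \ref{moment}, and \eqref{Vh} on $[\frac12,b]$,
\[
\int_0^b|D_\eta\log\varrho|\dd x\le\Big(\int_0^b|V-U|^{\frac1{1-\delta}}\dd m\Big)^{1-\delta}\Big(\int_0^b\eta^{-\alpha}\dd x\Big)^\delta\le C,
\]
because $\alpha<1$. As $\varrho(t,b)\sim1$, we get $\varrho\sim1$ on $[0,b]$. Thus $\eta^2\eta_r\sim r^2$ on all of $\bar I$. Integration gives $\eta\sim r$, and then $\eta_r\sim1$.
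\end{proof}

\section{Global Uniform Weighted Energy Estimates}\label{sec4}
We use Lemma \ref{flow} freely from now on. It gives $|\sD_\eta f|\sim|\sD_rf|$, $\fa(f,f)\sim[f]^2$, $g\le Cr$, and $K\le C\rho_0^{\gamma-\delta}$. Thus \eqref{Vh} holds for all $r$, and
\begin{equation}\label{Vh2}
|V-U|\le C(\rho_0^{\delta-\gamma}+h),\qquad|D_\eta\log\varrho|\le C(\theta^{-1}+\rho_0^{1-\delta}h),\qquad\|h\|_4\le C.
\end{equation}
Equation \eqref{M3} reads
\begin{equation}\label{DTheta}
D_\eta\Theta=\varrho^{1-\delta}(U_t+g)+(K-\delta L)D_\eta\log\varrho.
\end{equation}
Moreover, $D_\eta(\eta^3w)=\eta^2\Theta$. In the variable $x=\eta$, this means
\begin{equation}\label{avg}
w(x)=\int_0^1s^2\Theta(sx)\dd s.
\end{equation}

\subsection{Estimates of the velocity gradient}
Let
\[
N(t)=1+\|U_t\|_4,\qquad\omega=\rho_0^{\frac{3\gamma}4-\delta}+\theta.
\]
Since $\frac{3\gamma}4>1$ and $\kappa<1$, we have $\omega\le C\rho_0^{1-\delta}=C\theta^\kappa$. Also, $K\le C\omega$.

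\begin{Lemma}\label{lip}
For $t>0$, we have $|\sD_\eta U|\le CN$ and $|L|\le CN\omega$.
\end{Lemma}
\begin{proof}
H\"older's inequality gives $\int_r^{r'}\rho_0|f|\dd\hat r\le\|f\|_4\big(\int_r^{r'}\hat r^{-2/3}\rho_0\dd\hat r\big)^{3/4}$. With \eqref{theta} and \eqref{Vh2}, this yields, for $0<\varepsilon\le\frac12$,
\begin{equation}\label{tails}
\begin{gathered}
P+\int_r^1\varrho|U_t+g|\dd x\le CN\rho_0^{\frac{3\gamma}4},\\
\int_r^1\varrho|V-U|\dd x\le C\rho_0^\delta,\qquad\int_0^\varepsilon\varrho|V-U|\dd x\le C\varepsilon^{\frac14}.
\end{gathered}
\end{equation}
Integrate \eqref{M1} over $(r,1)$:
\[
\varrho^\delta\Theta=P-\int_r^1\varrho(U_t+g)\dd x-2\int_r^1\varrho(V-U)w\dd x.
\]
Splitting the last integral at $\varepsilon$, and using \eqref{avg}, we obtain
\[
\|\sD_\eta U\|_\infty\le C\|\Theta\|_\infty\le C\big(N+\varepsilon^{\frac14}\|w\|_\infty+\varepsilon^{-1}\|U\|_\infty\big).
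\]
Averaging over intervals of length $\varepsilon^2$ gives $\|U\|_\infty\le\varepsilon^2\|U_r\|_\infty+C_\varepsilon\|U\|_2$. A small fixed $\varepsilon$ now proves the first claim, and with it the second for $r\le\frac12$. For $r\ge\frac12$, integrate \eqref{M2} instead:
\[
\varrho^\delta L=P-\int_r^1\varrho(U_t+g)\dd x+\frac2\delta\int_r^1\varrho^\delta\,\frac{D_\eta U-w}\eta\dd x.
\]
The last term is at most $CN\rho_0^\delta\theta$ in absolute value, and \eqref{tails} bounds the others.
\end{proof}

Lemma \ref{lip} bounds the next integral by $CN^4$. The integration by parts behind the Gagliardo--Nirenberg inequality halves the exponent.

\begin{Lemma}\label{GN}
For $t>0$, we have $\int|\sD_\eta U|^4\dd\nu\le CN^2$.
\end{Lemma}
\begin{proof}
Let $R=\eta(t,1)\sim1$ and
\[
S=\Theta-\frac{2U}{\delta R}=L+\frac2\delta\Big(1-\frac\eta R\Big)w.
\]
Lemma \ref{lip} gives $|S|\le CN\omega$. By \eqref{Vh2} and \eqref{DTheta},
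\[
|D_\eta S|+|SD_\eta\log\varrho|+|S|\le C\Xi,\qquad\Xi:=\rho_0^{1-\delta}(|U_t|+Nh)+N\frac\omega\theta.
\]
We have $\|\rho_0^{(\delta-1)/2}\Xi\|_4\le CN$, because
\[
\Big\|\rho_0^{\frac{\delta-1}2}\frac\omega\theta\Big\|_4^4\le C\int\big(\rho_0^{2(1-\delta)-\beta}+\rho_0^{2\delta-1}\big)\dd r<\infty
\]
by \eqref{theta}. Write $\eta^2S=D_\eta(\eta^2U)-\frac2{\delta R}\eta^2U$ and integrate by parts:
\begin{align*}
Q:=\int\varrho^\delta S^4\eta^2\dd x&=-\int\varrho^\delta US^2\Big(3D_\eta S+\delta SD_\eta\log\varrho+\frac{2S}{\delta R}\Big)\eta^2\dd x\\
&\le CQ^{\frac12}\|U\|_4\big\|\rho_0^{\frac{\delta-1}2}\Xi\big\|_4.
\end{align*}
Hence $Q\le CN^2$. Also,
\[
\int U^4\dd\nu\le\|U\|_\infty^2\|U\|_4^2\|\rho_0^{\delta-1}\|_2\le CN^2.
\]
Together these give $\int\Theta^4\dd\nu\le CN^2$. The same bound holds for $w$: use \eqref{avg} and Lemma \ref{A2} for $r\le\frac12$, and $|w|\le C|U|$ for $r\ge\frac12$.
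\end{proof}

\subsection{Tangential estimates of the velocity}
\begin{Lemma}\label{tangential}
For almost every $t$, we have $\|U_t\|_2+[U_t]\le C$.
\end{Lemma}
\begin{proof}
Let $Z=1+[U_t]$. By Lemma \ref{A1},
\begin{equation}\label{Nsmall}
N\le\varepsilon[U_t]+C_\varepsilon(1+\|U_t\|_2),\qquad N\le CZ.
\end{equation}
A regular solution has $U_t\in L^\infty(0,T;\cH)\cap H^1(0,T;L^2(\mathrm dm))$. We may thus differentiate \eqref{weak} in time. For almost every $t$ and all $\psi\in\cH$,
\begin{equation}\label{weakt}
\int U_{tt}\psi\dd m+\fa(U_t,\psi)+\fr(\psi)=0,\qquad\fr(\psi)=\int\mathbf R\cdot\sD_r\psi\dd\nu,
\end{equation}
where $\mathbf R=(\partial_t\mathbf A)\sD_rU+\partial_t\mathbf B$. Since $\partial_t\sD_r\eta=\sD_rU$, the structure \eqref{AB} gives
\begin{gather*}
|\partial_t\mathbf A|\le C|\sD_rU|,\qquad|\mathbf R|\le C(1+|\sD_rU|^2),\\
|\partial_t\mathbf R|\le C(1+|\sD_rU|)\big(|\sD_rU_t|+|\sD_rU|^2\big).
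\end{gather*}
Lemmas \ref{lip}--\ref{GN} turn these into
\begin{equation}\label{Rbounds}
\|\partial_t\mathbf A\|_\infty+\|\mathbf R\|_{L^2(\mathrm d\nu)}\le CN,\qquad\|\partial_t\mathbf R\|_{L^2(\mathrm d\nu)}\le CNZ.
\end{equation}

\textbf{1.} Taking $\psi=U_t$ gives $\frac12\ddt\|U_t\|_2^2+c[U_t]^2\le CN[U_t]$. By \eqref{Nsmall} and Gr\"onwall's inequality,
\begin{equation}\label{step1}
\|U_t\|_2^2+\int_0^{\overline T}Z^2\dd s\le C.
\end{equation}

\textbf{2.} We now test with $U_{tt}$, by means of difference quotients. Let $\Lambda(t;f)=\frac12\fa(f,f)+\fr(f)$, with the forms evaluated at time $t$. By \eqref{Nsmall}, \eqref{Rbounds}, and \eqref{step1}, $|\fr(U_t)|\le\varepsilon Z^2+C_\varepsilon$. Hence, for a large constant $C_1$,
\[
Y(t):=\Lambda(t;U_t(t))+C_1\sim Z(t)^2.
\]
Put $f=U_t(t-\tau)$, where $\tau>0$. Convexity of $\Lambda(t;\cdot)$ and \eqref{weakt} give
\[
\Lambda(t;U_t(t))-\Lambda(t;f)\le-\int U_{tt}(t)\big(U_t(t)-f\big)\dd m,
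\]
while \eqref{Rbounds} gives
\[
\Lambda(t;f)-\Lambda(t-\tau;f)\le C\int_{t-\tau}^tN(s)\big([f]+Z(s)\big)[f]\dd s.
\]
Add these, divide by $\tau$, and let $\tau\to0$. The right-hand sides converge in $L^1_{\rm loc}(0,\overline T)$, so
\[
Y'\le-\|U_{tt}\|_2^2+CNZ^2\le CZY
\]
in the sense of distributions. Since $Y$ is essentially bounded near $t=0$, Gr\"onwall's inequality and \eqref{step1} give $Y\le C$.
\end{proof}

\subsection{Estimates of the effective velocity}
The remaining estimates of this section hold for almost every $t$. Define
\begin{gather*}
W=\rho_0^{\gamma-\delta}(V-U)=\theta^{1+\kappa}(V-U),\qquad\phi=\frac{\theta^{\kappa-1}}r,\\
\langle f\rangle=|\sD_rf|+|\sD_r^2f|,\qquad\|f\|_*=\big\|r\theta^{\frac12-\varepsilon_0}f\big\|_{L^2(0,1)}.
\end{gather*}
Since $\varepsilon_0<\kappa<1$, we have $\|\phi\|_*<\infty$ and $r^{-1}\le C\phi$. Lemma \ref{tangential} gives $N\le C$. Lemmas \ref{lip} and \ref{A1} and \eqref{Vh2} then yield
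\begin{equation}\label{pt1}
|\sD_\eta U|+|W|\le C,\qquad K+|L|\le C\theta^\kappa,\qquad\theta^\kappa|U_t|\le C\phi,
\end{equation}
where we used $\rho_0^{-1/3}\le C\theta^{-1}$. Note that
\begin{equation}\label{logW}
D_\eta\log\varrho=\theta^{-1}J^{\delta-1}W,\qquad\lambda(r)^3=3\int_0^1s^2J(sr)\dd s.
\end{equation}
The first identity gives $|J_r|\le C\theta^{-1}$ and, with \eqref{DTheta}, $|D_\eta\Theta|\le C\phi$. The second then bounds $\lambda_r$ for $r\le\frac12$, while $r\lambda_r=\eta_r-\lambda$ bounds it for $r\ge\frac12$. Using also $\eta_r=J\lambda^{-2}$, $r\lambda_{rr}=\eta_{rr}-2\lambda_r$, and $\eta D_\eta w=D_\eta U-w$, we obtain
\begin{equation}\label{pt2}
|\lambda_r|+\theta|J_r|+\theta|\eta_{rr}|+r\theta|\lambda_{rr}|\le C,\qquad|\sD_\eta^2U|\le C\phi.
\end{equation}

\begin{Lemma}\label{Wlemma}
We have $\|\langle W\rangle\|_*\le C$.
\end{Lemma}
\begin{proof}
By \eqref{Veq} and \eqref{logW},
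\begin{gather}
W=\frac{\theta_r}\beta+\theta^{1+\kappa}(u_0-U)-\int_0^t\big(KW+\theta^{1+\kappa}g\big)\dd s,\label{Weq}\\
K_r=A\gamma(\gamma-\delta)\theta^\kappa\lambda^{-2}J^{2\delta-\gamma}W.\label{Kr}
\end{gather}
From \eqref{pt1}, \eqref{pt2}, and $g_r=\eta_r(4\pi G\varrho-2g/\eta)$, both $f=U$ and $f=g$ satisfy
\[
|\sD_rf|+r\theta|\sD_r^2f|\le C.
\]
We first check that \eqref{Weq} can be differentiated twice. On compact subintervals of $(0,1)$, uniformly in $t$, we have $K\in W^{1,\infty}$ by \eqref{Kr}, and so $V\in W^{1,\infty}$ by \eqref{Vsol}. The same two formulas then give $K\in W^{2,\infty}$ and $V\in H^2$.

We use the product rule
\[
\langle zf\rangle\le C\big(|z||\sD_r^2f|+(|z|+|z_r|)|\sD_rf|+|z_{rr}||f|\big).
\]
With \eqref{theta}, it gives $\langle\theta^{1+\kappa}U\rangle+\langle\theta^{1+\kappa}g\rangle\le C\phi$ and $\langle\theta^{1+\kappa}u_0\rangle\le C(\phi+\theta|(u_0)_{rr}|)$. By \eqref{Kr} and \eqref{pt2}, $|K_r|\le C$ and $|K_{rr}|\le C(\phi+|W_r|)$. Since $W$ is bounded, $\langle KW\rangle\le C(\phi+\langle W\rangle)$. Therefore, for almost every $r$,
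\[
\langle W\rangle\le C\big(\langle\theta_r\rangle+\theta|(u_0)_{rr}|+\phi\big)+C\int_0^t\langle W\rangle\dd s.
\]
The first term on the right is independent of $t$, and its $\|\cdot\|_*$-norm is finite by \eqref{rho0} and $\cE(0,U)<\infty$. Apply Gr\"onwall's inequality at each $r$.
\end{proof}

\subsection{Higher-order estimates of the velocity and the flow map}
\begin{Lemma}\label{Elemma}
We have $\cE(t,U)\le C$.
\end{Lemma}
\begin{proof}
By Lemma \ref{tangential}, \eqref{pt1}, and \eqref{pt2}, it remains to bound $\|\theta\sD_\eta^3U\|_*$. Insert \eqref{logW} into \eqref{DTheta}. Differentiating the result, or dividing it by $\eta$, and using \eqref{pt1} and \eqref{pt2}, we find
\[
\theta|\sD_\eta(D_\eta\Theta)|\le C\big(\theta^{1+\kappa}|\sD_rU_t|+\langle W\rangle+\phi\big).
\]
The right-hand side is bounded in $\|\cdot\|_*$, since $\theta^{\frac32-\varepsilon_0+\kappa}\le C\theta^{\frac32}\le C\rho_0^{\delta/2}$.

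The same bound holds with $w$ in place of $\Theta$. For $r\ge\frac12$, this follows from $\eta D_\eta^2w=D_\eta\Theta-4D_\eta w$ and \eqref{pt2}. For $r\le\frac12$, it follows from Lemma \ref{A2}, because \eqref{avg} gives
\[
\sD_\eta(D_\eta w)(x)=\int_0^1s^4\,\sD_\eta(D_\eta\Theta)(sx)\dd s.
\]
Finally, $\sD_\eta^3U=\big(\sD_\eta D_\eta(\Theta-2w),\,\sD_\eta D_\eta w\big)$.
\end{proof}

\begin{Lemma}\label{Flemma}
We have $\cF(\eta(t))\le C$.
\end{Lemma}
\begin{proof}
Let $k=\delta/\beta$, $q=J^{-\delta}$, and $F=\delta\lambda^{-2}W$. Since $\varrho^\delta=\theta^kq$, identity \eqref{Vid} becomes
\begin{equation}\label{qeq}
(\theta^kq)_r=\theta^{k-1}F,\qquad\text{that is,}\qquad\theta q_r+k\theta_rq=F.
\end{equation}

\textbf{1. Interior estimates.} View radial functions as functions on $B=\{|\boldsymbol y|<\frac34\}\subset\mathbb R^3$. Recall that $H^2(B)$ and $H^3(B)$ are algebras, and that they contain every real power of an element which is bounded below by a positive constant, with corresponding bounds.

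By \eqref{pt2} and Lemmas \ref{Wlemma} and \ref{A3}, $\lambda$ and $W\boldsymbol y/r$ are bounded in $H^2(B)$. So \eqref{qeq} bounds $\nabla(\theta^kq)$ in $H^2(B)$, and hence $J$ in $H^3(B)$. As $\|J(s\,\cdot)\|_{H^3(B)}\le s^{-3/2}\|J\|_{H^3(B)}$ for $0<s\le1$, \eqref{logW} bounds $\lambda$ in $H^3(B)$. The same then holds for $\eta_r=J\lambda^{-2}$. For $j=2,3,4$, the entries of $\sD_r^j\eta$ are those of $\sD_r^{j-2}f_r$ with $f=\eta_r$ and $f=\lambda$. Lemma \ref{A3} therefore bounds the interior part of $\cF$.

\textbf{2. Exterior estimates.} Let $r\in[\frac12,1)$ and $\sigma=\frac12-\varepsilon_0$. Since $\theta^{-\sigma}\in L^2$, Lemma \ref{Wlemma} bounds $W_r$ in $W^{1,1}(\frac12,1)$. Thus $|W_r|+|F_r|\le C$. Differentiating \eqref{qeq} gives
\[
\theta q_{rr}+(k+1)\theta_rq_r=F_1:=F_r-k\theta_{rr}q,\qquad|F_1|\le C.
\]
Since $\theta q_r$ is bounded, $\theta^{k+1}q_r=-\int_r^1\theta^kF_1\dd\hat r$. Hence $q_r$ is bounded, and so are $\theta q_{rr}$, $\eta_{rr}$, and $\lambda_{rr}$. In particular, $|\theta^\sigma F_{rr}|_{\rm ex}\le C$. A second differentiation gives
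\[
\theta q_{rrr}+(k+2)\theta_rq_{rr}=F_2:=F_{rr}-k\theta_{rrr}q-(2k+1)\theta_{rr}q_r,\qquad|\theta^\sigma F_2|_{\rm ex}\le C.
\]
As before, $\theta^{k+2}q_{rr}=-\int_r^1\theta^{k+1}F_2\dd\hat r$, so that
\[
|q_{rr}(1-z)|\le C\int_0^1s^{k+1}|F_2(1-sz)|\dd s\qquad\text{for }0<z\le\tfrac12.
\]
Lemma \ref{A2} gives $|\theta^\sigma q_{rr}|_{\rm ex}\le C$, and the equation gives $|\theta^{\sigma+1}q_{rrr}|_{\rm ex}\le C$. Finally, $\eta_r=r^2\eta^{-2}q^{-1/\delta}$ implies $|\partial_r^3\eta|+|\partial_r^4\eta|\le C(1+|q_{rr}|+|q_{rrr}|)$. This bounds the exterior part of $\cF$.
\end{proof}

\section{Global Existence of the Unique Classical Solution}\label{sec5}
We prove Theorem \ref{main} in three steps.

\smallskip
\textbf{1. Uniqueness.} Let $(U,\eta)$ and $(\tilde U,\tilde\eta)$ be classical solutions on a compact time interval that agree at its initial time. Subtract their weak forms \eqref{weak} and take $\psi=U-\tilde U$. The coefficients in \eqref{AB} are locally Lipschitz in $\sD_r\eta$, and $\sD_r\tilde U$ is bounded. Hence
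\[
\frac12\ddt\big(\|U-\tilde U\|_2^2+[\eta-\tilde\eta]^2\big)+c[U-\tilde U]^2\le C[\eta-\tilde\eta][U-\tilde U].
\]
By Gr\"onwall's inequality, the solutions coincide.

\smallskip
\textbf{2. Continuation.} Let $\overline T$ be the supremum of those $T$ for which \eqref{ibvp} has a regular solution on $[0,T]$. Then $\overline T>0$ by Theorem \ref{local}, and Step 1 gives a single solution on $[0,\overline T)$.

Suppose that $\overline T<\infty$. By Lemmas \ref{flow}, \ref{Elemma}, and \ref{Flemma}, there is one $M$ such that $(U,\eta)(\tau)$ satisfies the hypotheses of Theorem \ref{local} for almost every $\tau\in(0,\overline T)$. Choose such a $\tau$ with $\tau+T_*>\overline T$, and solve from time $\tau$. By Step 1, the new solution agrees with the old one on $[\tau,\overline T)$. Fix $\tau'\in(\tau,\overline T)$. The old solution is regular on $[0,\tau']$, and the new one has $\cE+\cD\in L^\infty(\tau',\tau+T_*)$. Together they form a regular solution on $[0,\tau+T_*]$, which contradicts the definition of $\overline T$. Thus $\overline T=\infty$.

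\smallskip
\textbf{3. The bounds.} The solution is now regular on every $[0,T]$. This gives \eqref{bc}, and Lemma \ref{flow} gives \eqref{concl2}. Regularity also says that the left-hand side of \eqref{concl1} is finite, with an essential supremum. The bound extends to every $t>0$ by weak lower semicontinuity, because $U$, $\eta$, their first two $r$-derivatives, and $U_t$ are continuous in time, and $U_{tt}$ is given by the differentiated equation. By Step 1, this finite number is determined by the data, the parameters, and $T$. This proves \eqref{concl1} and Theorem \ref{main}.\qed

\appendix
\section{Some Basic Lemmas}\label{app}
The first lemma uses $\gamma>\frac43$ in the form $\rho_0^{-1/3}\in L^1(0,1)$.

\begin{Lemma}\label{A1}
For $f\in\cH$ and $\varepsilon>0$,
\[
|f|\le Cr^{-\frac12}\rho_0^{-\frac13}[f],\qquad\|f\|_2\le C[f],\qquad\|f\|_4\le\varepsilon[f]+C_\varepsilon\|f\|_2.
\]
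\end{Lemma}
\begin{proof}
The one-dimensional Sobolev inequality gives $|f(\frac12)|\le C[f]$, and
\[
|f(r)-f(\tfrac12)|^2\le[f]^2\Big|\int_{\frac12}^r\hat r^{-2}\rho_0^{-\delta}\dd\hat r\Big|.
\]
The last factor is at most $C/r$ for $r\le\frac12$, and at most $C\rho_0(r)^{-2/3}\int\rho_0^{-1/3}\dd\hat r$ for $r\ge\frac12$. This proves the first bound. The function $\varpi=r^{-1/2}\rho_0^{-1/3}$ satisfies $\int\varpi^4\dd m=\int\rho_0^{-1/3}\dd r<\infty$, which gives the second. For the third, take $n$ large in
\[
\|f\|_4^4\le C[f]^4\int_{\{\varpi>n\}}\varpi^4\dd m+Cn^2[f]^2\|f\|_2^2,
\]
and use Young's inequality.
\end{proof}

The second lemma is Hardy's inequality.

\begin{Lemma}\label{A2}
If $1\le l<\infty$, $z_0>0$, and $k+1>\sigma+\frac1l$, then
\[
\Big\|z^\sigma\int_0^1s^kf(sz)\dd s\Big\|_{L^l(0,z_0)}\le\frac{\|z^\sigma f\|_{L^l(0,z_0)}}{k+1-\sigma-\frac1l}.
\]
\end{Lemma}
\begin{proof}
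Use Minkowski's inequality and $\|z^\sigma f(sz)\|_{L^l(0,z_0)}\le s^{-\sigma-1/l}\|z^\sigma f\|_{L^l(0,z_0)}$.
\end{proof}

The last lemma compares radial and Cartesian derivatives.

\begin{Lemma}\label{A3}
Let $f=f(r)$, where $r=|\boldsymbol y|>0$ and $\boldsymbol y\in\mathbb R^3$. Then
\[
|\nabla^jf|\sim|\sD_r^{j-1}f_r|\quad(j=1,2,3),\qquad\Big|\nabla^j\Big(f\frac{\boldsymbol y}r\Big)\Big|\le C|\sD_r^jf|\quad(j=1,2).
\]
\end{Lemma}
\begin{proof}
By rotation, take $\boldsymbol y=(r,0,0)$. For $i=2,3$, the only derivatives of orders one to three that can be nonzero are
\[
\partial_1f=f_r,\quad\partial_1^2f=f_{rr},\quad\partial_i^2f=\frac{f_r}r,\quad\partial_1^3f=f_{rrr},\quad\partial_1\partial_i^2f=\Big(\frac{f_r}r\Big)_r.
\]
For the vector field, differentiate $z\boldsymbol y$ with $z=f/r$, and use $rz_r=f_r-z$ and $rz_{rr}=f_{rr}-2z_r$.
\end{proof}

A point is removable for $H^j$ in $\mathbb R^3$, so these pointwise bounds give the corresponding Sobolev bounds on balls.

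\begin{thebibliography}{99}
\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \textit{Commun. Math. Phys.} \textbf{238} (2003), 211--223.

\bibitem{CLZ} Y. Cao, H. Li, and S. Zhu, Global well-posedness of classical solutions to the compressible Navier--Stokes--Poisson equations with far-field vacuum and large data of spherical symmetry, 2026, arXiv:2612.24554.

\bibitem{CZZ} G.-Q. Chen, J. Zhang, and S. Zhu, Global well-posedness of the vacuum free boundary problem for the degenerate compressible Navier--Stokes equations with large data of spherical symmetry, 2026, arXiv:2601.06620.

\bibitem{CZZ2} G.-Q. Chen, J. Zhang, and S. Zhu, Global regular solutions of the compressible Navier--Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, 2026, arXiv:2605.17121.

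\bibitem{CS} D. Coutand and S. Shkoller, Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum, \textit{Arch. Ration. Mech. Anal.} \textbf{206} (2012), 515--616.

\bibitem{FHL} J. Fan, X. Huang, and M. Lei, Global existence of classical solutions for the multi-dimensional compressible Navier--Stokes--Poisson equations on solid balls for arbitrary spherically symmetric large initial data, 2026, arXiv:2604.08946.

\bibitem{HM} X. Huang and W. Meng, Global classical solutions for arbitrarily large radial data of the compressible Navier--Stokes equations with optimal Bresch--Desjardins viscosities, 2026, arXiv:2612.21301.

\bibitem{HMZ} X. Huang, W. Meng, and X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy condition under spherical symmetry, 2025, arXiv:2512.15029.

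\bibitem{Jang} J. Jang, Local well-posedness of dynamics of viscous gaseous stars, \textit{Arch. Ration. Mech. Anal.} \textbf{195} (2010), 797--863.

\bibitem{JM} J. Jang and N. Masmoudi, Well-posedness of compressible Euler equations in a physical vacuum, \textit{Comm. Pure Appl. Math.} \textbf{68} (2015), 61--111.

\bibitem{Lei} Q. Lei, Global well-posedness of classical solutions to the multi-dimensional degenerate compressible Navier--Stokes equations with large spherically symmetric initial data, 2026, arXiv:2604.18306.

\bibitem{LXZ} T. Luo, Z. Xin, and H. Zeng, Nonlinear asymptotic stability of the Lane--Emden solutions for the viscous gaseous star problem with degenerate density dependent viscosities, \textit{Commun. Math. Phys.} \textbf{347} (2016), 657--702.

\bibitem{WZZloc} D. Wang, J. Zhang, and S. Zhu, On a local existence theorem for the evolution equation of viscous gaseous stars in a physical vacuum, 2026, arXiv:2606.22822v4.

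\bibitem{WZZ} D. Wang, J. Zhang, and S. Zhu, Global dynamics of viscous gaseous stars in a physical vacuum, arXiv preprint, July 2026.
\end{thebibliography}
\end{document}
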